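\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\CT}{\operatorname{CT}}

\begin{document}
\title{A short proof of the Feigin-Tipunin conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vertex operator algebra, screening operator, flag variety}

\begin{abstract}
We give a short proof of Sugimoto's theorem, conjectured by Feigin and Tipunin, which realizes the logarithmic $W$-algebra $W(p)_Q$ by global sections over the flag variety, and of its extension to modules. Beyond textbook material, we use only the classical description of Virasoro Fock modules of rank one.
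\end{abstract}
\maketitle

\section{Introduction}
The triplet $W$-algebra is cut out of a rank one lattice vertex operator algebra by one screening operator. It has an $\mathfrak{sl}_2$-symmetry, of which only a Borel subalgebra is visible on the lattice \cite{AM,NT}. Feigin and Tipunin \cite{FT} proposed that in every simply-laced type the analogous algebra $W(p)_Q$ is obtained by inducing the lattice algebra from a Borel subgroup to the whole group. Sugimoto \cite{S} proved this, and Li and Sugimoto \cite{LS} later put the argument in axiomatic form. The purpose of this paper is to give a shorter and more elementary proof.

Fix an integer $p\geq2$ and a simply-laced simple Lie algebra $\g$ with root lattice $Q$. Let $G$ be its simply connected group and $B$ the negative Borel subgroup. The irreducible modules $V_\lambda=V_{\sqrt pQ+\lambda}$ of the lattice algebra $V_{\sqrt pQ}$ are indexed by a set $\Lambda$. An element $\lambda\in\Lambda$ is given by a weight $\hat\lambda$, zero or minuscule, and an integer $0\leq s_i\leq p-1$ for each node $i$ of the Dynkin diagram. The screening operators $f_i$ make $V_\lambda$ a $B$-module. So we have a bundle $\xi_\lambda=G\times_BV_\lambda$ on $G/B$, and evaluation at the base point is a map
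\[
\Phi_\lambda\colon H^0(\xi_\lambda)\to V_\lambda .
\]
Let $W(p,\lambda)_Q\subseteq V_\lambda$ be the common kernel of the narrow screening operators $F_i$, and put $W(p)_Q=W(p,0)_Q$. We write $\R_\beta$ for the irreducible $G$-module of highest weight $\beta\in P_+$. The vertex algebra $\W_0$ and its modules $\W_{-\sqrt p\alpha+\lambda}$ are defined in \eqref{eq:W}.

\begin{mthm}[Sugimoto \cite{S}]
For every $\lambda\in\Lambda$, the map $\Phi_\lambda$ is injective and takes values in $W(p,\lambda)_Q$. Moreover:
\begin{enumerate}
\item $\Phi_0\colon H^0(\xi_0)\to W(p)_Q$ is an isomorphism of vertex operator algebras. Hence $G$ acts on $W(p)_Q$ by automorphisms.
\item $\Phi_\lambda\colon H^0(\xi_\lambda)\to W(p,\lambda)_Q$ is an isomorphism if and only if
\begin{equation}\label{cond}
s_j=p-1\ \text{ or }\ s_i+s_j\leq p-2\quad\text{for each ordered pair $(i,j)$ of adjacent nodes.}
\end{equation}
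\item For every $\lambda\in\Lambda$ there is an isomorphism of $G\times\W_0$-modules
\[
H^0(\xi_\lambda)\simeq\bigoplus_{\alpha\in Q,\ \alpha+\hat\lambda\in P_+}\R_{\alpha+\hat\lambda}\otimes\W_{-\sqrt p\alpha+\lambda}.
\]
\end{enumerate}
\end{mthm}

\begin{rmk}
Condition \eqref{cond} is the condition of \cite{S} written in coordinates; see Section \ref{sec:narrow}. The sum in (3) is printed in \cite{S} over $\alpha\in P_+\cap Q$. This agrees with our range if $\hat\lambda=0$ or $\g=\mathfrak{sl}_2$, but in general it must be enlarged as above. For instance, if $\g=\mathfrak{sl}_3$ and $\hat\lambda=\omega_1$, the non-dominant $\alpha=\alpha_2$ contributes $\R_{2\omega_2}$ with nonzero multiplicity.
\end{rmk}

The proof in \cite{S} starts from the structure of the triplet modules \cite{AM}. It makes each $\ker F_i$ a module over a minimal parabolic subgroup $P_i$, and checks the Serre relations, by case-by-case computations. It then computes sheaf cohomology on $P_i/B$, and proves injectivity by a separate induction on highest weights. The treatment in \cite{LS} shortens the computations. It takes the equivariant Felder sequences, with their $P_i$-actions, as an axiom to be verified from \cite{AM}, and it still works with cohomology on $P_i/B$. We use no parabolic subgroups, no sheaf cohomology beyond the definition of $H^0$, and no results on the triplet algebra. The one specialized result that we quote, Theorem \ref{thm:felder}, concerns Virasoro modules only and says nothing about $f_i$ or any group action.

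The key ingredient is Lemma \ref{lem:key}: a map from a locally finite $\mathfrak{sl}_2$-module to $V_\lambda$ which commutes with $h_i$ and $f_i$ lands in $\ker F_i$ and commutes with $e_i$ as well. Applied to $\Phi_\lambda$, it gives injectivity and the inclusion in $W(p,\lambda)_Q$ at the same time. Applied to $F_j$, it gives surjectivity. The lemma is a Lie algebra form of the observation in \cite{S,LS} that $\ker F_i$ is the largest $P_i$-submodule of $V_\lambda$. Other borrowed ideas are credited where they occur.

Sections \ref{sec:pre1} and \ref{sec:pre2} contain the definitions and the rank one case, and Section \ref{sec:proofs} contains the proof of Main Theorem. We do not discuss the further results of \cite{S} on higher cohomology and characters.

\section{Preliminaries I}\label{sec:pre1}
\subsection{Notation}
Let $e_i,h_i,f_i$ be the Chevalley generators of $\g$, so that $\mathfrak b=\operatorname{Lie}B$ is generated by the $h_i$ and $f_i$. Let $\alpha_i$ and $\omega_i$ be the simple roots and fundamental weights, and put $\rho=\sum_i\omega_i$. We identify the Cartan subalgebra $\mathfrak h$ with its dual by the form for which $c_{ij}=(\alpha_i,\alpha_j)$ is the Cartan matrix. The weight lattice is $P$, and $P_+$ is the set of dominant weights. Modules over algebraic groups are rational.

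\subsection{Extending a $B$-module to $G$}
The next lemma is a characteristic zero form of the extension theorem of Cline, Parshall and Scott \cite{CPS}. Its proof is a standard $\mathfrak{sl}_2$ argument; that the Serre relations come for free is also used in \cite{LS}.

\begin{lemm}\label{lem:serre}
Let $M$ be a finite-dimensional $B$-module. Suppose that for each $i$ there is an operator $e_i$ on $M$ which raises weights by $\alpha_i$ and satisfies $[e_i,f_i]=h_i$. Then the action of $B$ extends to $G$.
\end{lemm}
\begin{proof}
Let $i\neq j$ and $d=-c_{ij}\geq0$. The triple $(e_i,h_i,f_i)$ makes $\operatorname{End}M$ a finite-dimensional $\mathfrak{sl}_2$-module. In it $f_j$ has weight $d$, and $\ad(f_i)^{d+1}f_j=0$ by the relations of $\mathfrak b$. So $f_j$ is a highest weight vector, that is, $[e_i,f_j]=0$. Exchanging $i$ and $j$ gives $[f_i,e_j]=0$. Thus $e_j$ is a lowest weight vector of weight $-d$, and $\ad(e_i)^{d+1}e_j=0$. By Serre's theorem \cite[\S18.3]{H}, $M$ is a $\g$-module, and hence a $G$-module.
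\end{proof}

\subsection{The lattice vertex operator algebra}
We refer to \cite{K} for this material. For $\mu\in\frac1{\sqrt p}P$, let $\F_\mu$ be the Fock module, generated by $|\mu\rangle$, over the Heisenberg vertex algebra $\F_0$ of $\mathfrak h$. The vertex operators
\[
Y_\mu(z)=e^\mu z^{\mu_{(0)}}\exp\Big(\sum_{k>0}\frac{\mu_{(-k)}}kz^k\Big)\exp\Big(-\sum_{k>0}\frac{\mu_{(k)}}kz^{-k}\Big)
\]
satisfy
\begin{equation}\label{eq:ope}
Y_\mu(w)Y_\nu(z)=(w-z)^{(\mu,\nu)}:\!Y_\mu(w)Y_\nu(z)\!:.
\end{equation}
The lattice algebra is $V_{\sqrt pQ}=\bigoplus_{\mu\in\sqrt pQ}\F_\mu$. On its modules the field of $|\mu\rangle$ is $Y_\mu(z)$ times a cocycle, which is a nonzero scalar on each Fock summand. We take the conformal vector in $\F_0$ for which $|\mu\rangle$ has conformal weight $\frac12(\mu,\mu)-Q_0(\mu,\rho)$, where $Q_0=\sqrt p-1/\sqrt p$.

The set $\Lambda$ consists of the elements
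\[
\lambda=-\sqrt p\hat\lambda+\bar\lambda,\qquad\bar\lambda=\frac1{\sqrt p}\sum_is_i\omega_i,\qquad0\leq s_i\leq p-1,
\]
with $\hat\lambda$ zero or minuscule. They represent the cosets of $\sqrt pQ$ in $\frac1{\sqrt p}P$. We write
\[
V_\lambda=\bigoplus_{\beta\in Q+\hat\lambda}V_\lambda[\beta],\qquad V_\lambda[\beta]=\F_{-\sqrt p\beta+\bar\lambda},\qquad v_\beta=|{-\sqrt p\beta+\bar\lambda}\rangle .
\]
The eigenspaces of $L_0$ on $V_\lambda$ are finite-dimensional.

\section{Preliminaries II}\label{sec:pre2}
\subsection{Screening operators and the bundle $\xi_\lambda$}\label{sec:bundle}
Let $h_i$ act on $V_\lambda[\beta]$ by $(\beta,\alpha_i)$, and let $f_i$ act by the zero mode of $|\sqrt p\alpha_i\rangle$. These operators commute with the Virasoro algebra, and $f_i$ maps $V_\lambda[\beta]$ to $V_\lambda[\beta-\alpha_i]$.

We recall from \cite[Theorem 4.1]{FT} why they define an action of $B$. For $i\neq j$, the operator $\ad(f_i)^{1-c_{ij}}f_j$ is the zero mode of $f_i^{1-c_{ij}}|\sqrt p\alpha_j\rangle$. This vector has conformal weight $1$ and lies in a Fock module of lowest conformal weight $2-c_{ij}>1$, so it is zero. Hence $\mathfrak b$ acts on each eigenspace of $L_0$, with weights in $P$, and the action integrates to $B$. Since $f_i$ and $h_i$ act as derivations,
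\begin{equation}\label{eq:equiv}
b(a_{(n)}v)=(ba)_{(n)}(bv)\qquad(b\in B,\ a\in V_0,\ v\in V_\lambda).
\end{equation}

A global section of $\xi_\lambda$ is a function $\varphi\in\C[G]\otimes V_\lambda$ such that $\varphi(gb)=b^{-1}\varphi(g)$ for $g\in G$ and $b\in B$. The group $G$ acts by $(g\varphi)(g')=\varphi(g^{-1}g')$, and $\Phi_\lambda(\varphi)=\varphi(1)$ is $B$-equivariant. By \eqref{eq:equiv}, the pointwise products $(\psi_{(n)}\varphi)(g)=\psi(g)_{(n)}\varphi(g)$ make $H^0(\xi_0)$ a vertex algebra and $H^0(\xi_\lambda)$ a module over it. The vacuum and the conformal vector are constant sections. Clearly $G$ acts on $H^0(\xi_0)$ by automorphisms and $\Phi_0$ is a homomorphism.

Let $\W^i_\beta\subseteq V_\lambda[\beta]$ be the submodule generated by $v_\beta$ under the vertex algebra $\ker f_i|_{\F_0}$. As in \cite{S}, put
\begin{equation}\label{eq:W}
\W_0=\bigcap_i\ker f_i|_{\F_0},\qquad\W_{-\sqrt p\alpha+\lambda}=\bigcap_i\W^i_{\alpha+\hat\lambda}\quad(\alpha\in Q).
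\end{equation}
Elements of $\W_0$ are fixed by $B$. They are therefore constant sections of $\xi_0$, and act on $H^0(\xi_\lambda)$ pointwise.

\subsection{Narrow screening operators}\label{sec:narrow}
If $s_j=p-1$, set $F_j=0$ on $V_\lambda$. Otherwise, up to a nonzero scalar on each Fock summand,
\[
F_j=\int_{\Gamma_{s_j+1}}Y_{-\alpha_j/\sqrt p}(z_1)\cdots Y_{-\alpha_j/\sqrt p}(z_{s_j+1})\,dz_1\cdots dz_{s_j+1},
\]
where $\Gamma_{s_j+1}$ is the twisted cycle of Tsuchiya and Kanie \cite{TK}, \cite[\S2.3]{NT}. For $s_j=0$ this is a residue. The operator $F_j$ commutes with the Virasoro algebra. We put
\[
K_j=\ker F_j|_{V_\lambda},\qquad W(p,\lambda)_Q=\bigcap_jK_j .
\]

Define $\epsilon_j\in P$ by $(\epsilon_j,\alpha_i)=\lfloor(s_i-(s_j+1)c_{ij})/p\rfloor$; this is the weight $\epsilon_\lambda(\sigma_j)$ of \cite{S}. If $s_j=p-1$, then $\epsilon_j=-\alpha_j$. If $s_j\leq p-2$, then $(\epsilon_j,\alpha_j)=-1$, and for $i\neq j$
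\begin{equation}\label{eq:eps}
(\epsilon_j,\alpha_i)=\begin{cases}1&\text{if $i,j$ are adjacent and $s_i+s_j\geq p-1$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
So \eqref{cond} says that, for all $i$ and $j$, either $\epsilon_j=-\alpha_j$ or $(\epsilon_j,\alpha_i)=-\delta_{ij}$. This is its form in \cite{S}.

Let $s_j\leq p-2$, and let $\lambda'\in\Lambda$ represent $\lambda-(s_j+1)\alpha_j/\sqrt p$. The definition of $\epsilon_j$ means that $\bar\lambda-(s_j+1)\alpha_j/\sqrt p=\sqrt p\epsilon_j+\bar\lambda'$. Hence
\begin{equation}\label{eq:shift}
F_j\colon V_\lambda[\beta]\to V_{\lambda'}[\beta-\epsilon_j].
\end{equation}

\begin{lemm}\label{lem:comm}
Fix $i\neq j$. After rescaling $F_j$ by nonzero scalars on the summands $V_\lambda[\beta]$, which does not change $K_j$, we have $F_jf_i=f_iF_j$.
\end{lemm}
\begin{proof}
For $\mu=\sqrt p\alpha_i$ and $\nu=-\alpha_j/\sqrt p$, the exponent $(\mu,\nu)=-c_{ij}$ in \eqref{eq:ope} is $0$ or $1$. So $Y_\mu(w)$ and $Y_\nu(z)$ commute or anticommute. Taking the residue in $w$ and integrating, we see that $F_jf_i$ and $f_iF_j$ agree on each $V_\lambda[\beta]$ up to a nonzero scalar. These scalars can be removed by rescaling $F_j$ successively along each line $\beta+\Z\alpha_i$.
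\end{proof}

\subsection{Fock modules of rank one}
Consider one Heisenberg generator $\alpha$ with $(\alpha,\alpha)=2$, and the conformal vector $\frac14\alpha_{(-1)}^2|0\rangle+\frac{Q_0}2\alpha_{(-2)}|0\rangle$ of central charge $1-6(p-1)^2/p$. For $m\in\Z$ and $0\leq s\leq p-1$, let $\sF_{m,s}$ be the Fock module on which $\alpha_{(0)}=(s-pm)/\sqrt p$. Its generating vector $u_{m,s}$ spans its lowest weight space, and has conformal weight
\[
\Delta_{m,s}=\frac{(p(m+1)-s-1)^2-(p-1)^2}{4p}.
\]
Let $\sL_{m,s}$ be the simple Virasoro module of this central charge and lowest weight. The two screening operators are Virasoro homomorphisms
\[
f\colon\sF_{m,s}\to\sF_{m-2,s},\qquad F\colon\sF_{m,s}\to\sF_{m+1,p-2-s}\quad(s\leq p-2),
\]
and $F=0$ if $s=p-1$. Put $S_{m,s}=\ker F|_{\sF_{m,s}}$.

The following theorem goes back to Feigin and Fuchs \cite{FF} and Felder \cite{Fe}. It is contained in \cite[Theorems 2-7, 2-8]{NT}, where $\sF_{-2n,s}$ and $\sF_{1-2n,s}$ are called $F_{\lambda_{s+1}(n)}$ and $F_{\lambda_{s+1-p}(n)}$.

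\begin{thm}\label{thm:felder}
As Virasoro modules, $S_{m,s}\simeq\bigoplus_{k\geq0}\sL_{|m|+2k,s}$. If $s\leq p-2$, then $F$ maps $\sF_{m,s}$ onto $S_{m+1,p-2-s}$.
\end{thm}

For the rest of this subsection we fix $s$ and omit it. All that we need to know about $f$ follows from the next lemma. It is known (see \cite[Proposition 2-4]{NT} and \cite[Theorems 1.1, 1.2]{AM}), and we prove it by the usual reduction to Dyson's constant term.

\begin{lemm}\label{lem:dyson}
For $n\geq0$ we have $f^nu_n\neq0$ and $u_{-n-1}\in f^n\sF_{n-1}$.
\end{lemm}
\begin{proof}
Identify each $\sF_m$ with $\C[x_1,x_2,\dots]$, where $x_k=\sqrt p\,\alpha_{(-k)}$ has degree $k$. Put
\[
\pi_k=z_1^k+\dots+z_n^k,\qquad Z=z_1\cdots z_n,\qquad D=\prod_{a\neq b}(1-z_a/z_b)^p .
\]
On the unit torus $D=\prod_{a<b}|z_a-z_b|^{2p}$, so its constant term $\CT D$ is positive. By \eqref{eq:ope}, for $g\in\sF_m$,
\[
f^ng=\pm\CT\Big[D\,Z^{p(n-1-m)+s+1}\exp\Big(\sum_{k>0}\frac{x_k\pi_k}k\Big)\,g(x_1-2p\pi_{-1},x_2-2p\pi_{-2},\dots)\Big].
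\]

Take $m=n$ and $g=1$. The coefficients of the exponential span the symmetric polynomials in $z_1,\dots,z_n$. So $f^nu_n=0$ would give $\CT[DZ^{s+1-p}q]=0$ for every symmetric polynomial $q$. This fails for $q=Z^{p-1-s}$.

Now take $m=n-1$. Choose $g$ homogeneous of degree $n(s+1)$ such that $g(-2p\pi_{-1},-2p\pi_{-2},\dots)=Z^{-s-1}$. Every term in the bracket which involves some $x_k$ has positive total degree in $z$. Hence $f^ng=\pm(\CT D)\,u_{-n-1}$.
\end{proof}

\begin{prop}\label{prop:rank1}
For $n\geq0$, let $\sM_n\subseteq\sF_n$ be the Virasoro submodule generated by $u_n$. Then $\sM_n=\ker f^{n+1}|_{\sF_n}$, the map $f^n$ is injective on $\sM_n$, and
\begin{equation}\label{eq:strings1}
\bigoplus_{m\in\Z}S_m=\bigoplus_{n\geq0}\bigoplus_{k=0}^nf^k\sM_n .
\end{equation}
\end{prop}
\begin{proof}
Put $T_m=\sF_m/S_m$, which is zero if $s=p-1$. Note that $\Delta_{n,p-2-s}=\Delta_{-n-1,s}$. So by Theorem \ref{thm:felder} all $S_m$ and $T_m$ are semisimple, and the complete list of their summands is as follows. For $n\geq0$,
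\begin{itemize}
\item $\sL_n$ occurs once in each of $S_n,S_{n-2},\dots,S_{-n}$;
\item if $s\leq p-2$, then $\sL_{-n-1}$ occurs once in each of $T_{n-1},T_{n-3},\dots,T_{-n-1}$.
\end{itemize}
By the formula for $\Delta_m$, the listed modules whose indices have a given parity are pairwise non-isomorphic. Therefore $f$ maps $S_m$ to $S_{m-2}$ and induces $T_m\to T_{m-2}$. Along each of the displayed chains, it sends each copy of the simple module into the next one, and it kills the last.

The first copy of $\sL_n$ is $\sM_n$, because $u_n$ spans the lowest weight space of $\sF_n$. For the same reason, the last copy of $\sL_{-n-1}$ is generated by the class of $u_{-n-1}$. By Lemma \ref{lem:dyson}, the composite $f^n$ from the first copy to the last is nonzero in both chains. So each of its $n$ steps is an isomorphism.

This proves \eqref{eq:strings1} and the injectivity of $f^n$ on $\sM_n$. It also shows that for $m\geq0$ the map $f^{m+1}$ kills $\sM_m$, and is injective on $S_m/\sM_m$ and on $T_m$, since each of their summands lies at least $m+1$ steps from the end of its chain. Hence the kernel of $f^{m+1}$ on $\sF_m$ lies in $S_m$ and equals $\sM_m$.
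\end{proof}

\section{Proofs of main results}\label{sec:proofs}
\subsection{The operators $e_i$}
Fix $i$. The decomposition $\mathfrak h=\C\alpha_i\oplus\alpha_i^\perp$ gives
\[
V_\lambda[\beta]=\sF_{m,s_i}\otimes\F^\perp_\beta,\qquad m=(\beta,\alpha_i).
\]
Here $\F^\perp_\beta$ is an irreducible module over the Heisenberg vertex algebra $\F^\perp$ of $\alpha_i^\perp$, and it depends only on $\beta$ modulo $\Z\alpha_i$. On this space $f_i$ and $F_i$ are nonzero multiples of $f\otimes1$ and $F\otimes1$.

By Proposition \ref{prop:rank1} with $n=s=0$, the algebra $\ker f_i|_{\F_0}$ is the tensor product of the Virasoro vertex algebra of the first factor with $\F^\perp$. Hence $\W^i_\beta=\sM_m\otimes\F^\perp_\beta$ for $m\geq0$. The same proposition now gives
\begin{gather}
\W^i_\beta=\{v\in V_\lambda[\beta]\mid f_i^{m+1}v=0\}\qquad\text{if }m=(\beta,\alpha_i)\geq0,\label{eq:prim}\\
K_i=\bigoplus_{(\beta,\alpha_i)\geq0}\ \bigoplus_{k=0}^{(\beta,\alpha_i)}f_i^k\W^i_\beta,\label{eq:strings}
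\end{gather}
where each $f_i^k$ in \eqref{eq:strings} is injective on $\W^i_\beta$. So, as in \cite{S}, we may define an operator $e_i$ on $K_i$ by
\begin{equation}\label{eq:e}
e_if_i^kw=k(m-k+1)f_i^{k-1}w\qquad(w\in\W^i_\beta,\ 0\leq k\leq m=(\beta,\alpha_i)).
\end{equation}
It commutes with $L_0$ and raises weights by $\alpha_i$, and $(e_i,h_i,f_i)$ makes $K_i$ a locally finite $\mathfrak{sl}_2$-module. By \eqref{eq:strings} and Lemma \ref{lem:comm}, $K_i$ is also a $B$-submodule of $V_\lambda$.

\begin{lemm}\label{lem:key}
Let $N$ be a locally finite module over $\mathfrak{sl}_2=\langle e,h,f\rangle$. Let $\phi\colon N\to V_\lambda$ be a linear map with $\phi h=h_i\phi$ and $\phi f=f_i\phi$. Then $\phi(N)\subseteq K_i$ and $\phi e=e_i\phi$.
\end{lemm}
\begin{proof}
The module $N$ is spanned by vectors $f^kx$, where $x$ is a highest weight vector of some weight $m$ and $0\leq k\leq m$. We have $h_i\phi(x)=m\phi(x)$ and $f_i^{m+1}\phi(x)=0$. By \eqref{eq:prim}, $\phi(x)$ lies in the sum of the $\W^i_\beta$ with $(\beta,\alpha_i)=m$. So $\phi(f^kx)=f_i^k\phi(x)$ lies in $K_i$. Comparing \eqref{eq:e} with $ef^kx=k(m-k+1)f^{k-1}x$ gives $\phi e=e_i\phi$.
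\end{proof}

\subsection{The embedding $\Phi_\lambda$}
\begin{prop}\label{prop:inj}
The map $\Phi_\lambda$ is injective. Its image lies in $W(p,\lambda)_Q$ and is stable under every $e_i$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:key} to $\Phi_\lambda$ and the $i$-th copy of $\mathfrak{sl}_2$ in $\g$, for each $i$. We find that $\Phi_\lambda$ takes values in every $K_i$ and commutes with every $e_i$. Hence $\ker\Phi_\lambda$ is stable under all $e_i$ and $f_i$, and so under $G$. If $\varphi\in\ker\Phi_\lambda$, then $\varphi(g)=\Phi_\lambda(g^{-1}\varphi)=0$ for all $g\in G$.
\end{proof}

\subsection{Proof of Main Theorem (1), (2)}
Write $K=W(p,\lambda)_Q$.

Suppose that \eqref{cond} holds. We claim that $K_i\cap K_j$ is stable under $e_i$ for all $i$ and $j$. This is clear if $i=j$ or $F_j=0$. Otherwise $(\epsilon_j,\alpha_i)=0$ by \eqref{eq:eps}, so $F_j$ commutes with $h_i$ by \eqref{eq:shift}. By Lemma \ref{lem:comm} we may assume that it commutes with $f_i$. Lemma \ref{lem:key}, applied to $F_j\colon K_i\to V_{\lambda'}$, shows that this map commutes with $e_i$. Its kernel is $K_i\cap K_j$, which proves the claim.

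Thus $K$ is stable under every $e_i$. By Lemma \ref{lem:serre}, applied to each eigenspace of $L_0$, the action of $B$ on $K$ extends to $G$. Any $v\in K$ is then the value at $1$ of the section $g\mapsto g^{-1}v$. So $\Phi_\lambda$ maps onto $K$.

Conversely, suppose that \eqref{cond} fails for the adjacent pair $(i,j)$. Then $s_j\leq p-2$ and $(\epsilon_j,\alpha_i)=1$. We show that $K$ is not stable under $e_i$, using a simplified form of the vector in \cite[\S4.2]{S}. Choose $\beta\in Q+\hat\lambda$ with
\[
(\beta,\alpha_j)=-1,\qquad(\beta,\alpha_k)\geq1\quad(k\neq j).
\]
To find it, add a multiple of $\alpha_i$ to $\hat\lambda$ to obtain the first condition, and then add a large multiple of $|P/Q|\sum_{k\neq j}\omega_k$. Put $m=(\beta,\alpha_i)$ and $y=f_i^mv_\beta$.

For $k\neq j$ we have $v_\beta\in\W^k_\beta\subseteq K_k$, and hence $y\in K_k$. Next, by Theorem \ref{thm:felder}, $u_{0,p-2-s_j}$ lies in $F(\sF_{-1,s_j})$. Since $\Delta_{0,p-2-s_j}=\Delta_{-1,s_j}$, it is a nonzero multiple of $Fu_{-1,s_j}$. Therefore $F_jv_\beta$ is a nonzero multiple of the generating vector $v'$ of $V_{\lambda'}[\beta-\epsilon_j]$. In particular, $v_\beta\notin K_j$.

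Now $(\beta-\epsilon_j,\alpha_i)=m-1\geq0$, so $f_i^mv'=0$ by \eqref{eq:prim}. By Lemma \ref{lem:comm}, $F_jy=0$. Thus $y\in K$, whereas $e_i^my=(m!)^2v_\beta\notin K$. By Proposition \ref{prop:inj}, $y$ is not in the image of $\Phi_\lambda$. This proves (2).

For $\lambda=0$ all $s_i$ vanish, so \eqref{cond} holds. Hence the homomorphism $\Phi_0$ is a bijection onto $W(p)_Q$, and (1) follows from Section \ref{sec:bundle}. \qed

\subsection{Proof of Main Theorem (3)}
Complete reducibility and Frobenius reciprocity give an isomorphism of $G$-modules
\[
\bigoplus_{\beta\in P_+}\R_\beta\otimes\Hom_B(\R_\beta,V_\lambda)\xrightarrow{\ \sim\ }H^0(\xi_\lambda),\qquad r\otimes\phi\mapsto\big(g\mapsto\phi(g^{-1}r)\big).
\]
It commutes with $\W_0$, whose modes are $B$-endomorphisms of $V_\lambda$.

As a $\mathfrak b$-module, $\R_\beta$ is generated by a vector $r_\beta$ of weight $\beta$, with defining relations $f_i^{(\beta,\alpha_i)+1}r_\beta=0$ for all $i$ \cite[\S21.4]{H}. So $\Hom_B(\R_\beta,V_\lambda)=0$ unless $\beta=\alpha+\hat\lambda$ with $\alpha\in Q$. In that case, by \eqref{eq:prim}, the map $\phi\mapsto\phi(r_\beta)$ is an isomorphism of $\W_0$-modules
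\[
\Hom_B(\R_\beta,V_\lambda)\simeq\bigcap_i\W^i_\beta=\W_{-\sqrt p\alpha+\lambda}.
\]
This proves (3). Taking $\lambda=0$ and $G$-invariants, we also obtain $W(p)_Q^G=\W_0$. \qed

\end{document}
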